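\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\mean}[1]{\langle #1 \rangle}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\Eq}{\mathbb{E}_q}
\newcommand{\bfm}{{\bf m}}
\newcommand{\Dis}{{\cal D}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Three detailed fluctuation theorems for coherent quantum processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The pair of adiabatic and non-adiabatic fluctuation theorems has been extended to open quantum systems under the condition that every jump is a ladder operator for the steady state. We remove this restriction. For any micro-reversible quantum operation in finite dimension, exactly one splitting of the entropy production by a nonequilibrium potential makes both parts obey a detailed fluctuation theorem. The theorems hold for the probabilities recorded by a Gaussian detector of any resolution, up to a known noise shift, and for a quasiprobability when the process is undisturbed. They extend to arbitrary sequences of operations and to driven Lindblad equations with local detailed balance, and both parts are non-negative on average.
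\end{abstract}

\maketitle

A driven system in contact with several reservoirs produces entropy for two reasons: it lags behind its instantaneous steady state, and that state itself carries currents. For Markov jump processes, Esposito and Van den Broeck \cite{EVdB} turned this distinction into an identity between random variables, $\Delta S_{tot}=\Delta S_{na}+\Delta S_a$. They proved that the total, non-adiabatic and adiabatic entropy productions each obey a detailed fluctuation theorem (FT), thereby unifying earlier relations \cite{Seifert,HatanoSasa,SpeckSeifert}. In quantum systems the FT for $\Delta S_{tot}$ remains valid in great generality \cite{RMP,MHP18}, but the splitting does not. It is conventionally built on the nonequilibrium potential $-\ln\rho_*$, with $\rho_*$ the steady state, and the three FTs have been established under two hypotheses \cite{HP,HS,MHP15,MHP18}. One is that $\rho_*$ is also stationary under the time-reversed dynamics, a requirement familiar from classical systems with odd variables \cite{Odd}. The other is that each Kraus or jump operator changes the potential by a definite amount, $[\ln\rho_*,M_k]\propto M_k$. This ladder condition typically fails under coherent driving, for reservoirs that exchange non-commuting quantities, and for nonsecular master equations. Manzano, Horowitz and Parrondo \cite{MHP18} showed that even the average adiabatic contribution can then be negative (see \cite{Boubakour} for a recent discussion). Beyond these hypotheses there are partial results. Kwon and Kim \cite{KwonKim} derived, for an arbitrary channel, a quasiprobability FT for the loss of relative entropy, which covers the non-adiabatic part but not the remainder. Two non-negative averages can be obtained by a geometric projection \cite{Yoshimura} or from the least dissipative initial state \cite{KW}, but without FTs for both. One can also apply \cite{EVdB} to the master equation in the instantaneous eigenbasis of the density matrix \cite{EM}. The rates then depend on the state, and the adiabatic part need not vanish even for relaxation in a single thermal bath.

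In this letter we dispense with both hypotheses. We ask for which potentials the two parts of the entropy production both satisfy a FT. The answer is that the steady state must be replaced by a state that is restored when the operation is followed by its time reverse. Such a state always exists, and the resulting splitting is unique. It gives three detailed FTs and three second laws for any sequence of micro-reversible operations in finite dimension. For a driven Lindblad equation, the reference is the stationary state of the dissipator alone. Whenever the first hypothesis holds our splitting is the conventional one, so that the ladder condition turns out to be superfluous. The three FTs of \cite{EVdB} and of \cite{MHP18} follow as special cases. We set $k_B=\hbar=1$.

Two mathematical observations will shorten the derivation. Let $Q_\bfm$ and $\tilde Q_\bfm$ be real weights on trajectories $\bfm$, each summing to one, with $Q_\bfm=e^{r_\bfm}\tilde Q_\bfm$. Let $Q(R)$ be the distribution of $r_\bfm$ under the first weight and $\tilde Q(R)$ that of $-r_\bfm$ under the second. Summing over the trajectories with $r_\bfm=R$ gives
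\begin{equation}\label{dft}
Q(R)=e^{R}\,\tilde Q(-R),\qquad \mean{e^{-R}}=1 .
\end{equation}
This is the argument of \cite{EVdB}, and it does not use positivity of the weights. Let $P$ and $\tilde P$ be the convolutions of $Q$ and $\tilde Q$ with the centered Gaussian density $G$ of variance $\sigma^2$. Since $G(y+\sigma^2)=e^{-y-\sigma^2/2}G(y)$, Eq.~(\ref{dft}) implies
\begin{equation}\label{noisy}
P(R)=e^{R+\sigma^2/2}\,\tilde P(-R-\sigma^2).
\end{equation}
The same shift is known from Gaussian measurements of work \cite{Watanabe}.

The second observation concerns a channel $\Phi(\rho)=\sum_kM_k\rho M_k^\dagger$ and the relative entropy $D(\rho\|\tau)=\Tr\rho(\ln\rho-\ln\tau)$. Suppose that the states $\rho$, $\tau$ and their images $\rho'$, $\tau'$ are positive definite. Then $D(\rho'\|\tau')\le D(\rho\|\tau)$. By a theorem of Petz \cite{Petz}, equality holds if and only if $\sum_kM_k^\dagger V'M_k=V$ for all real $t$, where $V=\rho^{it}\tau^{-it}$ and $V'=\rho'^{\,it}\tau'^{-it}$. In that case, unitarity of $V$ and $V'$ gives
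\[
\sum_k(V'M_k-M_kV)^\dagger(V'M_k-M_kV)=0,
\]
so that $V'M_k=M_kV$. Rearranging and continuing analytically in $t$, we find that equality of the relative entropies implies
\begin{equation}\label{petz}
\rho'^{\,z}M_k\,\rho^{-z}=\tau'^{\,z}M_k\,\tau^{-z}\quad\text{for all }k\text{ and }z\in\mathbb{C}.
\end{equation}

We now specify the dynamics. A system with a finite-dimensional Hilbert space undergoes $N$ steps, which may all differ. In a given step the reservoirs deliver an outcome $k$ and gain an entropy $s_k$, while the Kraus operator $M_k$ acts on the system. Sums stand for integrals if the outcomes are continuous. Our only assumption is micro-reversibility, in the form
\begin{equation}\label{micro}
\sum_kM_k^\dagger M_k=\id,\qquad \sum_ke^{-s_k}M_kM_k^\dagger=\id .
\end{equation}
It holds, for instance, when the system interacts through an arbitrary unitary $U$ with a fresh reservoir in the state $\sum_\nu c_\nu|\nu\rangle\langle\nu|>0$. One then has $k=(\mu,\nu)$, $M_k=\sqrt{c_\nu}\langle\mu|U|\nu\rangle$ and $s_k=\ln(c_\nu/c_\mu)$, whatever the coupling strength and the driving. The time-reversed step has Kraus operators $\bar M_k=e^{-s_k/2}M_k^\dagger$ \cite{MHP18} and defines a channel $\bar\Phi$. Here and below, conjugation of backward operators by the time-reversal operator is left implicit. By (\ref{micro}), $\Phi$ and $\bar\Phi$ map positive definite states to positive definite states.

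The system starts in $\rho_0=\sum_np_n|n\rangle\langle n|>0$ and ends, on average, in $\rho_f=\sum_{n'}p'_{n'}|n'\rangle\langle n'|$. It is measured in these two eigenbases. With the record $\gamma=(k_1,\dots,k_N)$ and the reservoir entropy $s_\gamma=\sum_js_{k_j}$, the total entropy production is
\begin{equation}\label{stot}
\Delta S_{tot}=\ln\frac{p_n}{p'_{n'}}+s_\gamma .
\end{equation}

To split this quantity, we attach to each step an incoming potential $\phi=-\ln\pi$ and an outgoing potential $\phi'=-\ln\pi'$. For the moment these are arbitrary Hermitian operators. We write
\begin{equation}\label{Mz}
M_k(z)=\pi'^{\,z}M_k\,\pi^{-z}=\sum_\omega e^{-z\omega}M_{k\omega},
\end{equation}
where $M_{k\omega}$ collects the matrix elements of $M_k$ between eigenvectors of $\phi$ and of $\phi'$ whose eigenvalues differ by $\omega$. For a whole record,
\begin{equation}\label{Mgamma}
M_\gamma(z)=M_{k_N}(z)\cdots M_{k_1}(z)=\sum_\omega e^{-z\omega}M_{\gamma\omega}.
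\end{equation}
Under the ladder condition these sums have a single term. In general they do not, and the record does not determine the change of potential.

We therefore measure this change with a pointer, as in the theory of full counting statistics \cite{FCS}. The pointer has position $x$, momentum $\hat q$ and initial wave function $\sqrt{G(x)}$. We apply $e^{i\phi\hat q}$ before each step and $e^{-i\phi'\hat q}$ after it, and read $x$ once, at the end. Each component $M_{\gamma\omega}$ shifts the pointer by $\omega$. With $A_\omega=\langle n'|M_{\gamma\omega}|n\rangle$, the probability of the observed data is
\begin{align}
P(n,\gamma,n',x)&=p_n\Big|\sum_\omega\sqrt{G(x-\omega)}\,A_\omega\Big|^2\nonumber\\
&=\sum_wG(x-w)\,Q_\bfm . \label{pointer}
\end{align}
In the second line $\bfm=(n,\gamma,n',w)$, $Q_\bfm=p_nF_\bfm$, and
\begin{equation}\label{F}
F_\bfm=\sum_{\omega+\omega'=2w}e^{-(\omega-\omega')^2/8\sigma^2}A_\omega A_{\omega'}^* .
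\end{equation}
Thus $Q_\bfm$ is the measured distribution with the detector noise deconvolved. It is real but may be negative. We allow $0<\sigma\le\infty$. At $\sigma=\infty$, $Q_\bfm$ is the Keldysh quasiprobability of the undisturbed process, and its sum over $w$ is $p_n|\langle n'|M_\gamma(0)|n\rangle|^2$. Let $\Eq$ denote the average over a centered Gaussian variable $q$ of variance $1/4\sigma^2$, the pointer momentum. Since $\Eq e^{-iq(\omega-\omega')}$ is the damping factor in (\ref{F}), we have for real $\xi$
\begin{equation}\label{gen}
\sum_we^{-2\xi w}F_\bfm=\Eq\,\big|\langle n'|M_\gamma(\xi+iq)|n\rangle\big|^2 .
\end{equation}
The final state is $\rho_f=\Eq\sum_\gamma M_\gamma(iq)\rho_0M_\gamma(iq)^\dagger$.

The non-adiabatic and adiabatic entropy productions are defined by
\begin{equation}\label{split}
\Delta S_{na}=\ln\frac{p_n}{p'_{n'}}-w,\qquad \Delta S_a=s_\gamma+w .
\end{equation}
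Their measured values are obtained by replacing $w$ with $x$. In either version they add up to $\Delta S_{tot}$ on every trajectory.

To obtain the FTs we compare the process with three others. The first is the reversed process. The other two are the dual and the reversed dual, with Kraus operators
\begin{align}
M_k^+&=e^{-s_k/2}\,\pi'^{\,1/2}M_k\,\pi^{-1/2},\nonumber\\
\bar M_k^+&=\pi^{1/2}M_k^\dagger\,\pi'^{-1/2}. \label{duals}
\end{align}
These have the form of Petz recovery maps of $\bar\Phi$ and $\Phi$, and for $\pi=\pi'=\rho_*$ they are the duals used in \cite{Crooks,MHP18}. The dual process starts from $\rho_0$. The two barred processes start from $\rho_f$ and run through the steps in the opposite order, with $\phi$ and $\phi'$ interchanged, so that their potential change is $-w$. All are monitored with the same pointer. The components of $\bar M_k$, $M_k^+$ and $\bar M^+_k$ are $e^{-s_k/2}M_{k\omega}^\dagger$, $e^{-(s_k+\omega)/2}M_{k\omega}$ and $e^{\omega/2}M^\dagger_{k\omega}$. Inserting them into (\ref{F}), and labeling each trajectory by its forward counterpart, we get the weights
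\begin{gather}
\bar Q_\bfm=p'_{n'}e^{-s_\gamma}F_\bfm,\qquad Q^+_\bfm=p_ne^{-s_\gamma-w}F_\bfm,\nonumber\\
\bar Q^+_\bfm=p'_{n'}e^{w}F_\bfm . \label{weights}
\end{gather}
Consequently
\begin{equation}\label{ratios}
Q_\bfm=e^{\Delta S_{tot}}\bar Q_\bfm=e^{\Delta S_{na}}\bar Q^+_\bfm=e^{\Delta S_a}Q^+_\bfm .
\end{equation}

These identities hold for any potentials. The real issue is whether both duals are normalized, that is, whether they are physical processes. From (\ref{gen}),
\begin{align}
\sum_\bfm Q_\bfm&=\Eq\Tr\,\rho_0\sum_\gamma M_\gamma^\dagger M_\gamma\Big|_{z=iq},\nonumber\\
\sum_\bfm\bar Q_\bfm&=\Eq\Tr\,\rho_f\sum_\gamma e^{-s_\gamma}M_\gamma M_\gamma^\dagger\Big|_{z=iq},\nonumber\\
\sum_\bfm Q^+_\bfm&=\Eq\Tr\,\rho_0\sum_\gamma e^{-s_\gamma}M_\gamma^\dagger M_\gamma\Big|_{z=\frac12+iq},\nonumber\\
\sum_\bfm\bar Q^+_\bfm&=\Eq\Tr\,\rho_f\sum_\gamma M_\gamma M_\gamma^\dagger\Big|_{z=-\frac12+iq}, \label{norms}
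\end{align}
where $M_\gamma^\dagger$ means $[M_\gamma(z)]^\dagger$. For a single step, the first two operator sums equal $\id$ by (\ref{micro}). The last two equal
\begin{equation}\label{onestep}
\pi^{-\frac12+iq}\,\bar\Phi(\pi')\,\pi^{-\frac12-iq},\quad
\pi'^{-\frac12+iq}\,\Phi(\pi)\,\pi'^{-\frac12-iq}.
\end{equation}
Both reduce to $\id$ if
\begin{equation}\label{echo}
\pi'=\Phi(\pi),\qquad \pi=\bar\Phi(\pi').
\end{equation}
In words, $\pi$ must be a fixed point of the echo $\bar\Phi\circ\Phi$, in which the step is followed by its time reverse. If every step obeys (\ref{echo}), the four sums over $\gamma$ equal $\id$ for any $N$, as one sees by summing over the innermost index first.

Condition (\ref{echo}) can always be met. The echo is a channel with Kraus operators $e^{-s_l/2}M_l^\dagger M_k$. It has fixed states, for example the long-time average of any orbit. Let $\pi$ be one of maximal rank. Its support is invariant under all the operators $M_l^\dagger M_k$. This family is closed under taking adjoints, so the orthogonal complement of the support is invariant as well. If the complement were nonzero it would carry another fixed state, and mixing the two would raise the rank. Hence $\pi>0$, and $\pi'=\Phi(\pi)>0$ completes the solution.

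With this choice of potentials, (\ref{ratios}) and (\ref{dft}) give three detailed FTs, for every $\sigma$ and in particular for the undisturbed process:
\begin{align}
Q(\Delta S_{tot})&=e^{\Delta S_{tot}}\,\bar Q(-\Delta S_{tot}),\nonumber\\
Q(\Delta S_{na})&=e^{\Delta S_{na}}\,\bar Q^+(-\Delta S_{na}),\nonumber\\
Q(\Delta S_{a})&=e^{\Delta S_{a}}\,Q^+(-\Delta S_{a}). \label{FTQ}
\end{align}
The three integral FTs follow. For finite $\sigma$, Eq.~(\ref{pointer}) applies to each of the four processes, and (\ref{noisy}) gives the corresponding statements for the ordinary probabilities of the measured values:
\begin{align}
P(\Delta S_{tot})&=e^{\Delta S_{tot}}\,\bar P(-\Delta S_{tot}),\nonumber\\
P(\Delta S_{na})&=e^{\Delta S_{na}+\sigma^2/2}\,\bar P^+(-\Delta S_{na}-\sigma^2),\nonumber\\
P(\Delta S_{a})&=e^{\Delta S_{a}+\sigma^2/2}\,P^+(-\Delta S_{a}-\sigma^2). \label{FTP}
\end{align}
The shift is the one that the same detector noise would cause in a classical experiment. Coherence and measurement back-action produce no further correction. Equations (\ref{FTQ}) and (\ref{FTP}) are our main result.

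We next show that no other potentials would do. Consider a single step with arbitrary $\phi$ and $\phi'$, and suppose that $\mean{e^{-\Delta S_a}}=\mean{e^{-\Delta S_{na}}}=1$ under $Q_\bfm$, for all $\rho_0>0$ and one value of $\sigma$. Adding a common constant to both potentials, we may take $\Tr\,\pi=1$. The map $C_\pi(X)=\Eq\,\pi^{iq}X\pi^{-iq}$ multiplies the matrix elements of $X$ in the eigenbasis of $\pi$ by nonzero numbers. It is therefore injective, and it fixes $\id$ and $\pi$. By (\ref{ratios})--(\ref{onestep}), the adiabatic FT for all $\rho_0$ requires $C_\pi[\pi^{-1/2}\bar\Phi(\pi')\pi^{-1/2}]=\id$. Hence $\bar\Phi(\pi')=\pi$, which also gives $\Tr\,\pi'=1$. Now choose $\rho_0=\pi$, for which $\rho_f=C_{\pi'}[\Phi(\pi)]$. The non-adiabatic FT becomes $\Tr\,\rho_f\pi'^{-1/2}\rho_f\pi'^{-1/2}=1$, or
\begin{equation}
\Tr\big[\pi'^{-1/4}(\rho_f-\pi')\,\pi'^{-1/4}\big]^2=0 .
\end{equation}
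Thus $\rho_f=\pi'$, and injectivity of $C_{\pi'}$ gives $\Phi(\pi)=\pi'$. Condition (\ref{echo}) is therefore necessary as well as sufficient.

The echo may have several positive definite fixed states, but they all define the same splitting. For two of them, monotonicity under $\Phi$ and then under $\bar\Phi$ gives
\[
D(\pi_1\|\pi_2)\ge D(\pi_1'\|\pi_2')\ge D(\pi_1\|\pi_2).
\]
By (\ref{petz}) they yield the same operators $M_k(z)$, and hence the same weights. Each step thus has exactly one splitting of the form (\ref{split}) for which both FTs hold.

Since $Q_\bfm$ can be negative, the second laws do not follow from Jensen's inequality and need a separate proof. Take first $\sigma=\infty$, and let $\rho_j$ be the state after step $j$. Differentiating (\ref{gen}) at $\xi=0$ gives $\mean{w}=\sum_j(\Tr\,\rho_j\phi_j'-\Tr\,\rho_{j-1}\phi_j)$. Therefore
\begin{align}
\mean{\Delta S_{na}}&=\sum_j\big[D(\rho_{j-1}\|\pi_j)-D(\rho_j\|\pi'_j)\big],\label{meanna}\\
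\mean{\Delta S_a}&=\sum_j\Tr\,\rho_{j-1}\Sigma_j ,\label{meana}
\end{align}
where, for each step,
\begin{equation}
\Sigma=\ln\pi-\sum_kM_k^\dagger(\ln B_k)M_k,\qquad B_k=e^{-s_k}\pi' .
\end{equation}
Every term of (\ref{meanna}) is non-negative, because $\pi'_j=\Phi_j(\pi_j)$. To treat $\Sigma$, we introduce $J_k=M_k\pi-B_kM_k$ and $R_y=(\pi+y)^{-1}$, so that $J_kR_y=M_k-(B_k+y)M_kR_y$. Equations (\ref{micro}) and (\ref{echo}) give $\sum_kM_k^\dagger(B_k+y)M_k=\pi+y$. Expanding the product, we find
\begin{multline}\label{square}
\sum_kR_yJ_k^\dagger(B_k+y)^{-1}J_kR_y\\
=\sum_kM_k^\dagger(B_k+y)^{-1}M_k-R_y .
\end{multline}
The representation $\ln B=\int_0^\infty dy\,[(1+y)^{-1}-(B+y)^{-1}]$ then leads to
\begin{equation}\label{positive}
\Sigma=\sum_k\int_0^\infty dy\;R_yJ_k^\dagger(B_k+y)^{-1}J_kR_y\;\ge\;0 .
\end{equation}
The adiabatic entropy production is thus non-negative on average in every state. For a positive definite state, the contribution of a step vanishes if and only if all $J_k=0$. This is detailed balance: $M_k$ then has the single component $\omega=-s_k$, and the step adds nothing to $\Delta S_a$ on any trajectory. Both second laws persist at finite $\sigma$. Indeed, for each $q$ the operators $M_k(iq)$ satisfy (\ref{micro}) and (\ref{echo}) with the same $\pi$ and $\pi'$. The means of $s_\gamma$ and $w$ are averages over $q$, and by concavity the entropy of $\rho_f$ is at least the average of the final entropies at fixed $q$.

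We can now settle the status of the conventional splitting, $\phi=\phi'=-\ln\rho_*$, for a step with a steady state $\rho_*>0$. The following statements are equivalent: (i) $\bar\Phi(\rho_*)=\rho_*$; (ii) the conventional splitting obeys both FTs; (iii) the splitting defined by (\ref{echo}) has $\mean{\Delta S_{na}}=0$ in the undisturbed steady state. The equivalence of (i) and (ii) is criterion (\ref{echo}). Given (i), we may take $\pi=\pi'=\rho_*$, and (\ref{meanna}) yields (iii). Conversely, (iii) says that $D(\rho_*\|\pi)=D(\rho_*\|\pi')$. By (\ref{petz}) the two splittings then coincide, which gives (ii). The ladder condition plays no role. If it does hold, $w$ is fixed by the record, $Q_\bfm$ is non-negative and independent of $\sigma$, and (\ref{FTQ}) reduces to the FTs of \cite{MHP18}.

We turn to continuous time and consider the Lindblad equation
\begin{gather}
\dot\rho=-i[H,\rho]+\Dis(\rho),\nonumber\\
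\Dis(\rho)=\sum_kL_k\rho L_k^\dagger-\half\{\Lambda,\rho\},\quad\Lambda=\sum_kL_k^\dagger L_k . \label{lindblad}
\end{gather}
There are finitely many jump operators, and all coefficients may depend on time. Local detailed balance pairs each jump $k$ with a jump $\bar k$ such that $L_{\bar k}=e^{-s_k/2}L_k^\dagger$ and $s_{\bar k}=-s_k$. No commutation relation between $H$ and the $L_k$ is assumed. At frozen coefficients the reversed generator is $+i[H,\cdot]+\Dis$, so the Hamiltonian cancels from the echo of a short step. This suggests the choice
\begin{equation}\label{Dpi}
\Dis_t(\pi_t)=0 .
\end{equation}
A positive definite solution exists. Indeed, the step $e^{\tau\Dis}$ is its own reverse, so $e^{2\tau\Dis}$ has a positive definite fixed state, whose average over an evolution time $2\tau$ is stationary. We assume that $H$, $L_k$, $s_k$ and $\ln\pi_t$ are bounded and piecewise continuous in time.

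The FTs can be verified directly, without a limiting procedure. Define
\begin{equation}
L_k(z)=\pi_t^zL_k\pi_t^{-z},\quad K(z)=-iH-\half\pi_t^z\Lambda\pi_t^{-z}.
\end{equation}
A record $\gamma$ now lists the times and types of the jumps. Let $M_\gamma(z)$ be the time-ordered product of the $L_k(z)$ at the jumps and of the evolutions generated by $K(z)$ between them. Physically, the jump operators of system and pointer are $L_k(i\hat q)$, so the pointer counts the changes of potential caused by the reservoirs. The Dyson series puts $M_\gamma(z)$ in the form (\ref{Mgamma}), with the sum over $\omega$ replaced by an integral. Its term of order $\ell$ is bounded by $c^\ell/\ell!$ and involves only $|\omega|\le c'\ell$, with constants $c$ and $c'$, so all exponential moments converge absolutely. Equations (\ref{pointer})--(\ref{gen}) and (\ref{weights})--(\ref{norms}) therefore remain valid. Each operator sum in (\ref{norms}) solves a linear evolution equation, forward or backward in time, starting from $\id$. It remains equal to $\id$ if its generator annihilates $\id$. With $K$ and $L_k$ evaluated at the respective values of $z$ in (\ref{norms}), the four generators applied to $\id$ give
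\begin{align}
K+K^\dagger+\textstyle\sum_kL_k^\dagger L_k&=0,\nonumber\\
K+K^\dagger+\textstyle\sum_ke^{-s_k}L_kL_k^\dagger&=0,\nonumber\\
K+K^\dagger+\textstyle\sum_ke^{-s_k}L_k^\dagger L_k&=\pi_t^{-z^*}\Dis(\pi_t)\,\pi_t^{-z},\nonumber\\
K+K^\dagger+\textstyle\sum_kL_kL_k^\dagger&=\pi_t^{z}\,\Dis(\pi_t)\,\pi_t^{z^*}.
\end{align}
In the second and third lines we used the pairing $k\leftrightarrow\bar k$. All four vanish by (\ref{Dpi}). Hence (\ref{FTQ}) and (\ref{FTP}) hold for arbitrary driving.

For the undisturbed process, differentiating (\ref{gen}) gives $d\mean{w}/dt=-\Tr\,\Dis(\rho)\ln\pi_t$. The two average rates are then
\begin{align}
\mean{\dot S_{na}}&=-\Tr\,\Dis(\rho)(\ln\rho-\ln\pi_t)\ge0,\label{ratena}\\
\mean{\dot S_a}&=\Tr\,\rho\Big[\half\{\Lambda,\ln\pi_t\}-\sum_kL_k^\dagger(\ln B_k)L_k\Big]\ge0,\label{ratea}
\end{align}
with $B_k=e^{-s_k}\pi_t$. The first inequality is Spohn's \cite{Spohn}, applied to the generator $\Dis$ and its stationary state. For the second, (\ref{Dpi}) gives $\sum_kL_k^\dagger(B_k+y)L_k=\half\{\Lambda,\pi_t+y\}$. Equation (\ref{square}) then holds with $M_k$ replaced by $L_k$ and with its last term replaced by $-\half\{\Lambda,R_y\}$. The bracket in (\ref{ratea}) is consequently given by (\ref{positive}), with $J_k=L_k\pi_t-e^{-s_k}\pi_tL_k$. Up to normalization, these are the current operators of \cite{Yoshimura} evaluated at $\pi_t$.

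For constant coefficients, we can apply the equivalence of (i) and (ii) to the evolution over an arbitrary time interval. It shows that the conventional splitting obeys both FTs at all times if and only if $[H,\rho_*]=0$. The classical theory is recovered for $H=0$, $L_k=(W^{(\nu)}_{m,m'})^{1/2}|m\rangle\langle m'|$ and a diagonal $\rho_0$. Then $\pi_t$ is the instantaneous steady state $p^{st}$, each jump adds $\ln(p^{st}_{m'}/p^{st}_m)$ to $w$, and (\ref{FTQ}) becomes the result of \cite{EVdB}.

A qubit with Pauli operators $X$, $Y$, $Z$ shows what has been gained. One reservoir acts through the raising and lowering operators of $Z$, with rates $\Gamma(1\pm\epsilon)/2$ and $0<\epsilon<1$. A second acts in the same way on $X$, and $H=\Omega Y/2$. The jumps have $s_k=\pm2\alpha$, where $\alpha={\rm artanh}\,\epsilon$. The component $\mean{Y}$ decays at rate $\Gamma$, while $u=\mean{X+Z}/\sqrt2$ and $v=\mean{X-Z}/\sqrt2$ obey
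\begin{equation}
\dot u=\kappa(u_0-u)-\Omega v,\qquad \dot v=-\kappa v+\Omega u,
\end{equation}
with $\kappa=3\Gamma/2$ and $u_0=2\sqrt2\epsilon/3$. The reservoirs gain entropy at the rate $\Gamma\alpha(2\epsilon-\sqrt2u)$. The state $\pi$ has $u=u_0$ and $v=\mean{Y}=0$, so that for every $\Omega$
\begin{equation}\label{qubit}
\mean{\dot S_a}=\Gamma\alpha(2\epsilon-\sqrt2u)-\kappa(u_0-u)\,{\rm artanh}\,u_0 .
\end{equation}
At $\Omega=0$ this is the conventional splitting, yet no choice of jump operators satisfies the ladder condition. Such a choice would make $\Dis$ symmetric under rotations about the $u$ axis, whereas $v$ and $\mean{Y}$ decay at different rates. At $\Omega\ne0$ the steady state moves to $(u,v)=u_0\kappa(\kappa,\Omega)/(\kappa^2+\Omega^2)$. The conventional adiabatic rate is the reservoir entropy rate minus $\Tr\,\dot\rho\ln\rho_*$. At $u=1$ and for $\Omega\to\infty$ it tends to $\Gamma[\alpha(2\epsilon-\sqrt2)-\sqrt2\epsilon]$, which is negative for $\epsilon\le1/\sqrt2$. In both regimes the rate (\ref{qubit}) is non-negative by (\ref{ratea}), and all three FTs hold.

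A few remarks on the scope of these results are in order. First, we have not obtained a distribution that is at once positive, free of detector noise and free of back-action. Equation (\ref{FTP}) concerns true probabilities of a monitored process, while (\ref{FTQ}) at $\sigma=\infty$ concerns a quasiprobability of the undisturbed one. A similar trade-off is known to be unavoidable for work in coherent systems \cite{NoGo}. Second, uniqueness refers to splittings by state-independent potentials and to a given division of the process into steps. Within this class, the equivalence of (i)--(iii) shows that if the steady state is not stationary under the reversed dynamics, both FTs can be kept only by accepting a non-adiabatic contribution in the steady state. In (\ref{ratena}) it is the dissipation caused by the Hamiltonian continually moving the system away from $\pi_t$. Third, (\ref{ratea}) sharpens the second law for every Lindblad equation with local detailed balance. The total entropy production rate is at least the rate (\ref{ratena}), which depends only on $\rho$ and on the total dissipator, and not on how the dissipator is shared among the reservoirs. Finally, our proofs use the finite dimension of the system, in particular for the existence of $\pi$. In infinite dimension the echo need not have a normalizable fixed state, and we leave that case open.

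\end{document}
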